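\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BLO}{\mathrm{BLO}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\UM}{\overline{\mathcal M}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

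\title[Maximal operators on BMO and BLO in high dimensions]{Sharp dimensional bounds for maximal operators on BMO and BLO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth with the dimension of the best constants in the theorems of Bennett--DeVore--Sharpley and Bennett. For the balls of an arbitrary norm on $\R^d$, the uncentered Hardy--Littlewood maximal operator has norm of exact order $\sqrt d$, both on $\BMO$ and from $\BMO$ to $\BLO$. The implied constants are absolute. The centered operator has $\BMO\to\BLO$ norm of exact order $\sqrt d\,\log(2R/\sqrt d)$, where $R$ is the circumradius of the unit ball in isotropic position. Its norm on $\BMO$ is always at least $c\log d$, and it is of order $\log d$ for Euclidean balls. Thus the dimension-free maximal theorems of Stein and Bourgain have no $\BMO$ endpoint, for any choice of convex bodies.
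\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\BMO$, the maximal function and the dimension}
Bennett, DeVore and Sharpley \cite{BDS} proved that the uncentered Hardy--Littlewood maximal operator is bounded on the John--Nirenberg space $\BMO(\R^d)$ \cite{JN}. Bennett \cite{Ben} showed that it takes values in the smaller class $\BLO$ of Coifman and Rochberg \cite{CR}. Karagulyan \cite{Kar} recently extended these theorems to maximal kernel-operators over abstract ball-bases. His result covers the centered operator and the convolution operators
\begin{equation}\label{Mphi}
\M_\phi f(x)=\sup_{r>0}\frac1{r^d}\int_{\R^d}|f(t)|\,\phi\Big(\frac{x-t}r\Big)dt,
\end{equation}
with a constant $c_d$ that is left unspecified. These proofs replace a ball by a fixed dilate of it, and so lose a factor exponential in $d$.

On $L^p$ the dependence on the dimension has been studied for more than forty years. Stein \cite{St} proved dimension-free bounds for the centered operator over Euclidean balls when $p>1$. Bourgain did so for all symmetric convex bodies when $p\ge2$ \cite{Bo1}, and for cubes when $p>1$ \cite{Bo2}. The $L^p$ norm of the uncentered operator, $1<p<\infty$, grows exponentially.

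Less is known on $\BMO$. Bounds of order $\sqrt d$ were obtained for the John--Nirenberg inequality by Wik \cite{Wik} (cubes) and by Slavin and Zatitskii \cite{SZ} (balls), and for the decreasing rearrangement by Burchard, Dafni and Gibara \cite{BDG}. Os\k{e}kowski, Slavin and Vasyunin \cite{OSV} showed that the \emph{dyadic} maximal operator has norm $1$ from dyadic $\BMO$, with the quadratic norm, to dyadic $\BLO$. As far as we know, the order of growth was not known for the Hardy--Littlewood operators themselves, even for cubes or Euclidean balls. We show that these operators behave differently from their dyadic model, and that the growth in the two classical theorems is the same for every norm on $\R^d$.

\subsection{Maximal operators of a convex body}
Let $d\ge2$ and let $K\subset\R^d$ be an origin-symmetric convex body. The sets $B=x+rK$ will be called \emph{balls}, and $r>0$ is the radius of $B$. We write $f_B$ for the mean of a real function $f$ over $B$, and set $\langle f\rangle_B=|f|_B$ and $A_rf(x)=f_{x+rK}$.

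\begin{definition}
With suprema over all balls, let
\begin{gather*}
\|f\|_\BMO=\sup_B\langle f-f_B\rangle_B,\qquad \|f\|_\BLO=\sup_B\big(f_B-\essinf_Bf\big),\\
\M f(x)=\sup_{r>0}A_r|f|(x),\qquad \UM f(x)=\sup_{B\ni x}\langle f\rangle_B.
\end{gather*}
For $T=\M$ or $\UM$ and $\mathcal X=\BMO$ or $\BLO$, the norm $\|T\|_{\BMO\to\mathcal X}$ is the supremum of $\|Tf\|_{\mathcal X}$ over all $f$ such that $\|f\|_\BMO\le1$ and $Tf\not\equiv\infty$.
\end{definition}

These operator norms do not change when $K$ is replaced by an invertible linear image. We therefore assume that $K$ is \emph{isotropic}, meaning that the uniform probability measure on $K$ has the identity covariance matrix. In this position we put
\[
R=R(K)=\max_{x\in K}|x|.
\]

\subsection{Notations}
The relations $a\lesssim b$ and $a=O(b)$ mean $a\le Cb$ and $|a|\le Cb$ with an \emph{absolute} constant $C$, independent of $d$ and $K$. We write $a\sim b$ if $a\lesssim b\lesssim a$. The letters $c,C$ denote positive absolute constants, and $D$ is the Euclidean unit ball.

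The random vectors $Y,Y',Y_j$ are uniform on $K$, and $G,G',G_j$ are standard Gaussian. They are all independent. We put $\Gamma_\delta f(x)=\E f(x+\delta G)$. The total variation distance, with values in $[0,1]$, is denoted by $\TV$. If $Z'$ is an independent copy of a random vector $Z$, let
\[
\osc(f,Z)=\E|f(Z)-f(Z')|=2\int_\R\Var\big(\one_{\{f(Z)>\lambda\}}\big)\,d\lambda .
\]
Then $\E|f(Z)-\E f(Z)|\le\osc(f,Z)\le2\E|f(Z)-a|$ for every $a\in\R$. In particular, composition with a $1$-Lipschitz function at most doubles the $\BMO$ norm. So in upper bounds for maximal operators we may assume $f\ge0$.

\subsection{Main results}

\begin{theorem}\label{T1}
For every symmetric convex body $K\subset\R^d$,
\[
\|\UM\|_{\BMO\to\BMO}\sim\|\UM\|_{\BMO\to\BLO}\sim\sqrt d .
\]
\end{theorem}

For the centered operator the shape of $K$ matters.

\begin{theorem}\label{T2}
For every symmetric convex body $K\subset\R^d$,
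\[
\|\M\|_{\BMO\to\BLO}\sim\sqrt d\,\log\frac{2R(K)}{\sqrt d},\qquad
\log d\lesssim\|\M\|_{\BMO\to\BMO}\lesssim\sqrt d .
\]
\end{theorem}

Euclidean balls attain the lower bound $\log d$. This follows from a local inequality which treats all radii at once.

\begin{theorem}\label{T3}
Let $K$ be a Euclidean ball. For $f\in\BMO$ and any ball $B=x_0+\rho K$,
\begin{equation}\label{pyth}
\frac1{|B|}\int_B\sup_{r>0}\Big|A_rf(x)-A_{\sqrt{\rho^2+r^2}}f(x_0)\Big|\,dx\lesssim\log d\cdot\|f\|_\BMO .
\end{equation}
Consequently $\|\M\|_{\BMO\to\BMO}\sim\log d$.
\end{theorem}

\begin{remark}
The upper bound in Theorem \ref{T1} has two main steps. First, doubling a ball changes the mean of a $\BMO$ function by $O(\sqrt d)\|f\|_\BMO$, although the volume grows by $2^d$ (Proposition \ref{P1}). Moving the center to the boundary can cost $\sqrt d\log d$, and this is the source of the logarithm in Theorem \ref{T2}. Second, an entropy argument shows that for the uncentered operator the larger cost is incurred only on a small set (Propositions \ref{P2} and \ref{P3}).
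\end{remark}

\begin{remark}
Uniformity in $K$ relies on the slicing theorem \cite{KL} and on the solution of the Kannan--Lov\'asz--Simonovits conjecture in the recent preprints \cite{BKL,BK}. They enter only through F1) and F2) below, for the body $K$ at hand. For cubes and Euclidean balls both facts are classical, so in these cases our theorems do not depend on the recent work.
\end{remark}

\begin{remark}
We do not determine the exact order of $\|\M\|_{\BMO\to\BMO}$ for non-Euclidean $K$.
\end{remark}

\section{Convexity, entropy and martingales}
We use the following known results on an isotropic symmetric convex body $K$.
\begin{enumerate}
\item[F1)] (Poincar\'e inequality, \cite[Theorem 1.1]{BKL}, \cite{BK}.) We have $\Var g(Y)\lesssim\E|\nabla g(Y)|^2$ for locally Lipschitz $g$.
\item[F2)] (Slicing theorem, \cite{KL}.) We have $|K|^{1/d}\gtrsim1$.
\item[F3)] (See \cite{BGVV}.) We have $D\subset K$ and $\sqrt d\le R\le d+1$. For $|\theta|=1$ the density of $\theta\cdot Y$ is even, log-concave and bounded by $1$.
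\item[F4)] (Courtade--Fathi--Pananjady \cite[Theorem 4.1]{CFP}.) The squared quadratic Wasserstein distance between $G$ and $n^{-1/2}(Y_1+\dots+Y_n)$ is at most $d(C_P-1)/n$, where $C_P$ is the constant in F1). Hence $\E\dist(G,\sqrt nK)^2\lesssim d/n$.
\item[F5)] (Bourgain \cite{Bo1}.) We have $\|\M g\|_{L^2}\lesssim\|g\|_{L^2}$.
\item[F6)] (Carbery--Wright \cite{CW}.) If $P\ne0$ is a polynomial of degree at most $2$, then $\PP\{|P(Y)|\le\varepsilon\,\E|P(Y)|\}\lesssim\sqrt\varepsilon$ for all $\varepsilon>0$.
\end{enumerate}
From F1), the Gaussian Poincar\'e inequality and tensorization we get
\begin{equation}\label{conc}
\Var\Phi\Big(\sum_j(a_jY_j+b_jG_j)\Big)\lesssim\Lip(\Phi)^2\sum_j(a_j^2+b_j^2).
\end{equation}
Also $\Var|Y|^2\lesssim d$ by F1), and therefore
\begin{equation}\label{shell}
\E|x+rY|^2=|x|^2+r^2d,\qquad\Var|x+rY|^2\lesssim r^2|x|^2+r^4d .
\end{equation}

For a random vector $Z$ with density $p$, let $h(Z)=-\int p\log p$ be its entropy and $I(Z)=\int|\nabla p|^2/p$ its Fisher information. We recall their standard properties (see \cite{CT}).
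\begin{enumerate}
\item[E1)] Adding an independent vector does not decrease $h$ and does not increase $I$.
\item[E2)] Let $U$ be bounded and independent of $G$, and let $e^{-V}$ be the density of $Z=U+\sqrt tG$. Then $\frac d{dt}h(Z)=\frac12I(Z)$. Differentiation of the density gives
\[
\E(G\mid Z)=\sqrt t\,\nabla V(Z),\qquad\nabla^2V(Z)=t^{-1}\mathrm{Id}-t^{-2}\Cov(U\mid Z).
\]
In particular $I(Z)\le d/t$ and $\nabla^2V\le t^{-1}\mathrm{Id}$.
\item[E3)] If $J$ takes at most $N$ values, then $h(Z\mid J)\le h(Z)\le h(Z\mid J)+\log N$.
\item[E4)] We have $h(Z)\le\E V(Z)$ for every probability density $e^{-V}$. In particular $h(Z)\le\frac d2\log(2\pi e\,\E|Z|^2/d)$, and $h(Z)\le\log|F|$ if $Z$ takes values in $F$.
\end{enumerate}

The next lemma is the classical martingale John--Nirenberg inequality.

\begin{lemma}\label{mart}
Let $(m_s)$ be a uniformly integrable martingale which is either discrete with increments bounded by $b$, or continuous, in which case $b=0$. Suppose that $\E(|m_\infty-m_\tau|\mid\mathcal F_\tau)\le a$ for all stopping times $\tau$. Then
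\[
\PP\{|m_\infty-m_0|>n(2a+b)\}\le2^{-n},\qquad n=1,2,\dots
\]
\end{lemma}
\begin{proof}
Let $\tau_0=0$, and let $\tau_{n+1}$ be the first time $s>\tau_n$ with $|m_s-m_{\tau_n}|\ge2a$. Optional stopping and Markov's inequality give $\PP\{\tau_{n+1}<\infty\}\le\frac12\PP\{\tau_n<\infty\}$. If $\tau_n=\infty$, then $|m_\infty-m_0|\le n(2a+b)$.
\end{proof}

\section{Preliminary properties of averages}
In this section $\|f\|_\BMO\le1$. All statements will also be used after translation and dilation. By the classical John--Nirenberg inequality, all powers of $|f|$ are integrable against Gaussian measures, so the expectations below are finite.

\begin{lemma}\label{path}
Let $Z_s$, $0\le s\le1$, be random vectors with densities. Suppose that $\osc(f,Z_s)\le a$ and $\TV(Z_s,Z_{s'})\le\int_s^{s'}w$ for $s<s'$. Then
\[
|\E f(Z_1)-\E f(Z_0)|\lesssim a\Big(1+\int_0^1w\Big).
\]
\end{lemma}
\begin{proof}
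By subdivision we may assume $\int_0^1w\le1/2$. The densities of $Z_0$ and $Z_1$ then satisfy $\int\min(p_0,p_1)\ge1/2$. With $m_i=\E f(Z_i)$ we get
\[
\tfrac12|m_0-m_1|\le\int(|f-m_0|+|f-m_1|)\min(p_0,p_1)\le2a.\qedhere
\]
\end{proof}

\begin{lemma}\label{smooth}
If $0<\delta\le1$, then $\osc(f,x+Y+\delta G)\lesssim1$.
\end{lemma}
\begin{proof}
Let $v$ be smooth and $a=\E\nabla v(Y)$. By isotropy and F1),
\begin{equation}\label{grad}
|a|^2=\Var(a\cdot Y)\le2\Var v(Y)+2\Var(v(Y)-a\cdot Y)\lesssim\Var v(Y)+\E|\nabla v(Y)-a|^2 .
\end{equation}
Let $g$ be bounded and measurable, and let $u=\Gamma_\delta g$. Using the Hilbert--Schmidt norm of the tensor of $k$-th derivatives, put
\[
b_k=|\E\nabla^ku(Y)|^2,\qquad v_k=\E|\nabla^ku(Y)-\E\nabla^ku(Y)|^2 .
\]
Summing \eqref{grad} over the components of $\nabla^{k-1}u$ gives $b_k\lesssim v_{k-1}+v_k$.

The Hermite polynomials $H_\alpha$, normalized by $\E H_\alpha(G)^2=\alpha!$, satisfy $\E[g(y+\delta G)H_\alpha(G)]=\delta^{|\alpha|}\partial^\alpha u(y)$. For $\eta=g(Y+\delta G)$, Parseval's identity therefore gives
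\[
\Var\E(\eta\mid G)=\sum_{k\ge1}\frac{\delta^{2k}}{k!}b_k\lesssim\sum_{k\ge0}\frac{\delta^{2k}}{k!}v_k=\E\Var(\eta\mid G).
\]
Thus $\Var\eta\lesssim\E\Var(\eta\mid G)$. Take $g=\one_{\{f(x+\cdot)>\lambda\}}$ and integrate in $\lambda$. We obtain
\[
\osc(f,x+Y+\delta G)\lesssim\sup_z\osc(f,z+Y)\le2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lip}
Let $0<\delta\le1$. Then $A_1\Gamma_\delta f=\Phi+O(1)$ with $\Lip(\Phi)\lesssim1/\delta$. Moreover, if $\xi=\sum_j(a_jY_j+b_jG_j)$ and $\sum_j(a_j^2+b_j^2)\le4\delta^2$, then
\[
\osc(f,x+Y+\delta G+\xi)\lesssim1 .
\]
\end{lemma}
\begin{proof}
We have $\TV(\delta G,\delta G+z)\le|z|/\delta$. By Lemmas \ref{path} and \ref{smooth}, the function $\Psi=A_1\Gamma_\delta f$ satisfies $|\Psi(x)-\Psi(y)|\le C+C|x-y|/\delta$. So we can take $\Phi(x)=\inf_y(\Psi(y)+C|x-y|/\delta)$. Conditioning on $\xi$ and using Lemma \ref{smooth}, we get $\E|f(x+Y+\delta G+\xi)-\Phi(x+\xi)|\lesssim1$. Finally, $\Var\Phi(x+\xi)\lesssim1$ by \eqref{conc}.
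\end{proof}

\begin{lemma}\label{fisher}
Let $p_t$ be the density of $Y+\sqrt tG$. For all $t>0$,
\[
I(Y+\sqrt tG)\lesssim d\,t^{-2/3},\qquad\|\partial_tp_t\|_{L^1}\lesssim\sqrt d\,t^{-5/6}.
\]
\end{lemma}
\begin{proof}
Write $Z=Y+\sqrt tG$, $I=I(Z)$, $p_t=e^{-V}$ and $\|z\|_*=\max_{y\in K}y\cdot z$. The gradient $\nabla p_t$ is the convolution of a Gaussian density with the measure $-|K|^{-1}\nu\,d\sigma$ on $\partial K$, where $\nu$ is the outer normal. Since $\|\nu(y)\|_*=y\cdot\nu(y)$,
\[
\E\|\nabla V(Z)\|_*=\int\|\nabla p_t\|_*\le\frac1{|K|}\int_{\partial K}y\cdot\nu\,d\sigma=d .
\]
Split $G$ into its nearest point in $\sqrt nK$ and the remainder. By E2) and F4),
\[
tI=\sqrt t\,\E[G\cdot\nabla V(Z)]\le d\sqrt{tn}+C\sqrt{d/n}\,\sqrt{tI}.
\]
Hence $tI\lesssim d(\sqrt{tn}+1/n)$. For $t\le1$ the choice $n=\lceil t^{-1/3}\rceil$ gives the first bound. For $t>1$ it follows from $I\le d/t$.

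By Pr\'ekopa's theorem $V$ is convex, so $0\le\nabla^2V\le t^{-1}\mathrm{Id}$. The derivatives of $V$ grow at most polynomially, which allows integration by parts. This gives $\E\Delta V(Z)=I$ and the integrated Bochner identity
\[
\int\frac{(\Delta p_t)^2}{p_t}=\int(\Delta V-|\nabla V|^2)^2p_t=\int\big(|\nabla^2V|^2+\nabla V\cdot\nabla^2V\,\nabla V\big)p_t\le\frac{2I}t .
\]
Since $\partial_tp_t=\frac12\Delta p_t$, the second bound follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{P1}
We have
\begin{align}
\|A_r\Gamma_\delta f-A_rf\|_\infty&\lesssim\sqrt d,&&0<\delta\le r,\label{a}\\
\|A_rA_sf-A_rf\|_\infty&\lesssim\sqrt d,&&0<s\le2r,\label{b}\\
|A_rf(x)-A_sf(y)|&\lesssim\sqrt d\,\log\Big(2+\frac rs+\frac{|x-y|}{s\sqrt d}\Big),&&0<s\le r.\label{c}
\end{align}
\end{proposition}
\begin{proof}
In the first two bounds we may take $r=1$. For \eqref{a}, apply Lemma \ref{path} to $x+Y+\sqrt tG$, $0\le t\le\delta^2$, using Lemmas \ref{smooth} and \ref{fisher}.

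For \eqref{b}, let $\delta=s/2$ and consider $x+Y+\delta G+\sigma Y'$, $0\le\sigma\le s$. The oscillation of $f$ along this path is $O(1)$ by Lemma \ref{lip}. The speed in total variation is at most $\E|Y'|/\delta\le\sqrt d/\delta$. Hence $A_sA_1\Gamma_\delta f=A_1\Gamma_\delta f+O(\sqrt d)$. By \eqref{a} we can remove $\Gamma_\delta$ from both sides.

The averages commute, so \eqref{b} gives $\|A_rf-A_sf\|_\infty\lesssim\sqrt d$ for $s\le r\le2s$. By \eqref{a} and Lemma \ref{lip}, $|A_\rho f(x)-A_\rho f(y)|\lesssim\sqrt d$ if $|x-y|\le\rho\sqrt d$. To obtain \eqref{c}, increase both radii to $\rho=\max(r,|x-y|/\sqrt d)$ by steps of ratio at most $2$.
\end{proof}

\begin{lemma}\label{L2}
For every ball $B$ we have $\langle(f-f_B)^2\rangle_B\lesssim d$.
\end{lemma}
\begin{proof}
Put $L=\sqrt d\log d$. Let $Q$ be a cube with center $z$ and side $2\rho$, and let $s=\rho/(d^2+d)$. By F3), $|Q+sK|\le e|Q|$. For $y\in Q+sK$ we have $|A_sf(y)-A_\rho f(z)|\lesssim L$ by \eqref{c}. Averaging over $y\in x+sK$ and using Fubini's theorem, we get
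\[
\int_Q|f(x)-A_\rho f(z)|\,dx\le CL|Q|+\int_{Q+sK}\langle f-A_sf(y)\rangle_{y+sK}\,dy\lesssim L|Q| .
\]
Thus $\langle f-f_Q\rangle_Q\lesssim L$ and $f_Q=A_\rho f(z)+O(L)$. By \eqref{c}, the means of $f$ over a dyadic cube and over its parent differ by $O(L)$. Lemma \ref{mart} now gives $\langle(f-f_Q)^4\rangle_Q\lesssim L^4$ for dyadic $Q$.

We may take $B=K$. Cover $K$ by the dyadic cubes which meet it and have side in $(d^{-2}/2,d^{-2}]$. They lie in $(1+1/d)K$, and $|f_Q-f_K|\lesssim L$ for each of them by \eqref{c}. Hence $\langle(f-f_K)^4\rangle_K\lesssim L^4$. By H\"older's inequality,
\[
\langle(f-f_K)^2\rangle_K\le\langle f-f_K\rangle_K^{2/3}\langle(f-f_K)^4\rangle_K^{1/3}\lesssim L^{4/3}\lesssim d.\qedhere
\]
\end{proof}

\begin{lemma}\label{loc}
The function $Sf=\sup_{0<r\le1}|A_rf-f_K|$ satisfies $\langle Sf\rangle_K\lesssim\sqrt d$.
\end{lemma}
\begin{proof}
Let $B=(1+1/d)K$, so that $|B|\le e|K|$ and $|f_B-f_K|\le e$. For $r\le1/d$ we have $|A_rf-f_B|\le\M((f-f_B)\one_B)$ on $K$. These radii are handled by F5) and Lemma \ref{L2}.

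By \eqref{c}, the other radii can be replaced by the $O(\log d)$ dyadic numbers in $[1/d,1]$, with a pointwise error $O(\sqrt d)$. For each such $r$ we have $|(A_rf)_K-f_K|\lesssim\sqrt d$ by \eqref{b}. Also $\langle A_rf-(A_rf)_K\rangle_K\le\|A_rf\|_\BMO\le1$. So their supremum contributes $O(\sqrt d+\log d)$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{T1}}
Let $X$ be uniform on a bounded set $E$ of positive measure, and let $r>0$. Let $W$ be a measurable function of $X$ such that $W-X\in rK$. In the applications $W$ is the center of a ball which contains $X$ and has a large mean. With all $Y_j,G_j$ and $G$ independent of $X$, put
\[
r_i=2^ir,\qquad W_i=W+\sum_{j=0}^ir_j(Y_j+G_j).
\]
If $\|g\|_\BMO\le2$, then
\begin{equation}\label{cond}
\E(g(W_i)\mid X)=A_{r_i}g(W)+O(\sqrt d).
\end{equation}
Indeed, the left side is the average of $A_{r_i}\Gamma_{r_i}g(W+\xi)$ over a vector $\xi$ with $\E|\xi|\lesssim r_i\sqrt d$. So \eqref{cond} follows from Lemma \ref{lip} and \eqref{a}.

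The vector $W$ may be discrete. The next lemma shows that smoothing restores the entropy of $X$ at a power rate.

\begin{lemma}\label{deficit}
If $\rho\ge r$, then $h(W+\rho G)\ge\log|E|-Cd\sqrt{r/\rho}-1$.
\end{lemma}
\begin{proof}
Let $\lambda=8\sqrt{\rho/r}$ and $\varepsilon=4/\lambda\le1/2$. Choose a maximal set $\{v_1,\dots,v_N\}\subset K$ with mutual distances greater than $\lambda\sqrt d$. The sets
\[
\varepsilon v_j+(1-\varepsilon)(K\cap2\sqrt dD)
\]
are disjoint subsets of $K$ of measure at least $\frac34(1-\varepsilon)^d|K|$. Hence $\log N\le1+8d/\lambda$.

Write $W=U+rv_J$, where $J$ is a measurable function of $X$ and $|U-X|\le r\lambda\sqrt d$. By E3),
\[
h(W+\rho G)\ge h(W+\rho G\mid J)=h(U+\rho G\mid J)\ge h(U+\rho G)-\log N .
\]
Let $e^{-V}$ be the density of $U+\rho G$. By E1), E4), Taylor's formula at the point $U+\rho G$, and E2),
\[
\log|E|\le h(X+\rho G)\le\E V(X+\rho G)\le h(U+\rho G)+\frac{r\lambda d}\rho+\frac{r^2\lambda^2d}{2\rho^2}.
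\]
The last two terms and $d/\lambda$ are all $O(d\sqrt{r/\rho})$.
\end{proof}

\begin{lemma}\label{entropy}
If $\|g\|_\BMO\le2$ and $k\ge0$, then
\[
|\E A_rg(W)-\E A_{r_k}g(W)|\lesssim\sqrt d+k+\sum_{i=1}^k\big(h(W_i)-\log|E|\big)_+^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $i\ge1$. By E1) and E2),
\[
\tfrac12r_i^2I(W_i)\le h(W_i)-h(W_{i-1}+r_iY_i)\le h(W_i)-h(W+r_{i-1}G).
\]
So Lemma \ref{deficit} gives
\begin{equation}\label{Ii}
r_i^2I(W_i)\lesssim\big(h(W_i)-\log|E|\big)_++d\,2^{-i/2}+1 .
\end{equation}

By Lemma \ref{lip}, $A_{r_{i+1}}\Gamma_{r_{i+1}}g=\Phi+O(1)$ with $\Lip(\Phi)\lesssim1/r_i$. Let $\zeta=Y_{i+2}+G_{i+2}$. Then
\[
\E g(W_{i+2})-\E g(W_{i+1})=\E\Phi(W_i+r_{i+2}\zeta)-\E\Phi(W_i)+O(1).
\]
Let $p$ be the density of $W_i$. We differentiate $\E\int p(w-s\zeta)\Phi(w)\,dw$ in $s$ and use $\E\zeta=0$ and \eqref{conc}. This gives
\begin{align*}
\Big|\frac d{ds}\E\Phi(W_i+s\zeta)\Big|&=\Big|\int\Cov\big(\nabla p(w)\cdot\zeta,\ \Phi(w+s\zeta)\big)dw\Big|\\
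&\lesssim s\Lip(\Phi)\int|\nabla p|\le s\Lip(\Phi)\sqrt{I(W_i)} .
\end{align*}
Therefore $|\E g(W_{i+2})-\E g(W_{i+1})|\lesssim1+r_i\sqrt{I(W_i)}$. We sum these bounds over $1\le i\le k-2$ using \eqref{Ii}. The steps from $W_0$ to $W_1$ and from $W_1$ to $W_2$ cost $O(\sqrt d)$ by \eqref{cond} and \eqref{c}. It remains to apply \eqref{cond} with $i=0$ and $i=k$.
\end{proof}

From now on $\|f\|_\BMO\le1$, and $r$ runs over the dyadic numbers $1,\frac12,\frac14,\dots$. We attach an exceptional set $E_r$ to each $r$.

\begin{proposition}\label{P2}
There is an absolute constant $C_1$ such that for $d^{-3}<r\le1$ the set
\[
E_r=\Big\{x\in K:\ \sup_{y\in x+rK}\big(A_rf(y)-A_1f(y)\big)>C_1\sqrt d\Big\}
\]
satisfies $|E_r|\le|K|/d$.
\end{proposition}
\begin{proof}
Suppose that $|E_r|>|K|/d$. Take $X$ uniform on $E=E_r$, and choose $W\in X+rK$ with $A_rf(W)-A_1f(W)>C_1\sqrt d$. The averages are continuous, so a countable dense subset of $K$ provides a measurable choice. Let $r_k=1$, so that $k\lesssim\log d$.

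For $i\le k$ the vector $W_i$ has the law of $U+\sigma G$, where $U\in(1+2r_i)K$ is independent of $G$ and $\sigma\le2r_i$. Put $\varepsilon=\sqrt{r_i}$. By E1), E2), E4) and Lemma \ref{fisher},
\begin{align*}
h(W_i)&\le h(U+\varepsilon Y+\sigma G)\le h(U+\varepsilon Y)+\frac12\int_0^{\sigma^2}I(\varepsilon Y+\sqrt tG)\,dt\\
&\le\log|K|+3d\varepsilon+Cd(\sigma/\varepsilon)^{2/3}\le\log|E|+\log d+Cd\,r_i^{1/3}.
\end{align*}
Lemma \ref{entropy} gives $C_1\sqrt d\lesssim\sqrt d+(\log d)^{3/2}+\sqrt d\sum_{i\le k}r_i^{1/6}\lesssim\sqrt d$. This is impossible for large $C_1$.
\end{proof}

For the infinitely many smaller radii we need a summable bound. Fix the integer $n$ with $d\le2^n<2d$, and put $g_r=A_rf-A_{2^nr}f$.

\begin{proposition}\label{P3}
There is an absolute constant $C_2$ such that the sets
\[
E_r=\Big\{x\in K:\ \sup_{y\in x+rK}g_r(y)>C_2\sqrt d\Big\},\qquad r\le d^{-3},
\]
satisfy $\sum_{r\le d^{-3}}|E_r|\lesssim d^{-1}\log d\cdot|K|$.
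\end{proposition}
\begin{proof}
Fix $r\le d^{-3}$, write $g=g_r$, and define
\begin{gather*}
\Sigma=\{y\in(1+r)K:\ g(y)>C_2\sqrt d\},\qquad\widetilde E=\Sigma+r\operatorname{int}K,\\
F_r=\{y\in(1+1/d)K:\ g(y)>\sqrt d\}.
\end{gather*}
Since $g$ is continuous, $E_r\subset\widetilde E$. We claim that, for large $C_2$,
\begin{equation}\label{claim}
|\widetilde E|\le|F_r|/d .
\end{equation}
Suppose that $|F_r|<d|\widetilde E|$. None of the implied constants below depends on $C_2$.

For $x\in\widetilde E$ choose measurably a point $w(x)\in\Sigma\cap(x+rK)$. By \eqref{b} and \eqref{c},
\[
A_rg=g+O(\sqrt d),\qquad A_{r_n}g=O(\sqrt d),\qquad A_{r_{i+1}}g=A_{r_i}g+O(\sqrt d).
\]
So for large $C_2$, the first index $k(x)$ with $A_{r_{k(x)}}g(w(x))\le C_2\sqrt d/2$ lies in $\{1,\dots,n\}$. Choose $E\subset\widetilde E$ with $|E|\ge|\widetilde E|/n$ on which $k(x)=k$ is constant. Let $X$ be uniform on $E$ and $W=w(X)$. Then
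\begin{equation}\label{drop}
A_rg(W)-A_{r_k}g(W)\ge(C_2/2-C)\sqrt d,\qquad A_{r_k}g(W)\ge(C_2/2-C)\sqrt d .
\end{equation}

We show that $W_k$ lies in $F_r$ with high probability. By \eqref{cond} and \eqref{drop}, $\E(g(W_k)\mid X)\ge2\sqrt d$ for large $C_2$. Conditionally on $X$ we have $\osc(g,W_k)\lesssim1$ by Lemma \ref{lip}. Hence $\PP\{g(W_k)\le\sqrt d\}\lesssim d^{-1/2}$. Next, $\E|W_k-W|\lesssim r_n\sqrt d\lesssim d^{-3/2}$, and $|W_k-W|\le1/(2d)$ implies $W_k\in(1+1/d)K$ by F3). Thus
\[
q=\PP\{W_k\notin F_r\}\lesssim d^{-1/2}.
\]

On the event $\{W_k\notin F_r\}$ a crude entropy bound suffices. Choose a maximal disjoint family $y_j+r\operatorname{int}K$, $1\le j\le N$, with $y_j\in\Sigma$. Then $Nr^d|K|\le|\widetilde E|$, and $W\in y_J+2rK$ for a measurable index $J$. Hence $\E|W_k-y_J|^2\lesssim r^2d^3$. Note that $|K|\ge|D|\ge d^{-d/2}$. If $q>0$, then E3) and E4) show that the law of $W_k$ conditioned on this event has entropy at most
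\[
\log N+\frac d2\log\frac{Cr^2d^2}q\le\log|\widetilde E|+Cd\log\frac dq .
\]
On the complementary event the entropy is at most $\log|F_r|\le\log(d|\widetilde E|)$. By E1) and E3), for all $i\le k$,
\[
h(W_i)\le h(W_k)\le\log(2d|\widetilde E|)+Cqd\log\frac dq\le\log|E|+C\sqrt d\log d .
\]
Lemma \ref{entropy} now gives
\[
\E A_rg(W)-\E A_{r_k}g(W)\lesssim\sqrt d+d^{1/4}(\log d)^{3/2}\lesssim\sqrt d .
\]
For large $C_2$ this contradicts \eqref{drop}. So \eqref{claim} holds.

It remains to sum the measures $|F_r|$. Let $B=(1+2/d)K$ and $\tilde f=(f-f_B)\one_B$. Since $2^nr\le1/d$, replacing $f$ by $\tilde f$ does not change $g_r$ on $(1+1/d)K$. The function $m(\xi)=\E e^{i\xi\cdot Y}$ satisfies $|1-m(\xi)|\le|\xi|$, and F3) gives $|m(\xi)|\lesssim1/|\xi|$. Hence $\sum_r|m(r\xi)-m(2^nr\xi)|^2\lesssim n$. By Plancherel's theorem and Lemma \ref{L2},
\[
\sum_r|F_r|\le\frac1d\sum_r\int_{(1+1/d)K}g_r^2\lesssim\frac nd\|\tilde f\|_{L^2}^2\lesssim\log d\cdot|K|.
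\]
Together with \eqref{claim} this proves the proposition.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Let $f\ge0$ and $\|f\|_\BMO\le1$. By translation and dilation it suffices to prove that
\begin{equation}\label{goal}
(\UM f)_K\le\UM f(x')+C\sqrt d\qquad\text{for every }x'\in K .
\end{equation}
This also shows that $\UM f$ is locally integrable if it is finite at one point. Let $E^*=\bigcup_{r\le1}E_r$. By Propositions \ref{P2} and \ref{P3}, $|E^*|\lesssim d^{-1}\log d\cdot|K|$. Put $\omega=\sqrt d\,(1+\log d\cdot\one_{E^*})$, so that $\omega_K\lesssim\sqrt d$.

If $\rho\ge1$ and $y\in2\rho K$, then $x'\in y+3\rho K$. So \eqref{c} gives
\begin{equation}\label{big}
A_\rho f(y)\le A_{3\rho}f(y)+C\sqrt d\le\UM f(x')+C\sqrt d .
\end{equation}
Let a ball $y+rK$ contain a point $x\in K$. If $r\ge1$, we use \eqref{big} with $\rho=r$. Otherwise we round $r$ up to a dyadic number, which changes $A_rf(y)$ by $O(\sqrt d)$.

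If $d^{-3}<r\le1$, then $A_rf(y)\le A_1f(y)+C\omega(x)$. This follows from the definition of $E_r$ when $x\notin E_r$, and from \eqref{c} when $x\in E_r$. We then use \eqref{big} with $\rho=1$.

If $r\le d^{-3}$, then in the same way $A_rf(y)\le A_{2^nr}f(y)+C\omega(x)$. Since $|x-y|\le(d+1)r$, inequality \eqref{c} gives
\[
A_{2^nr}f(y)\le A_{2^nr}f(x)+C\sqrt d\le f_K+Sf(x)+C\sqrt d ,
\]
and $f_K\le\UM f(x')$.

Hence $\UM f(x)\le\UM f(x')+Sf(x)+C\omega(x)$ on $K$. Now \eqref{goal} follows from Lemma \ref{loc}. The $\BMO$ bound follows from $\|\cdot\|_\BMO\le2\|\cdot\|_\BLO$.
\end{proof}

\section{Proofs of the upper bounds in Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
Let $f\ge0$, $\|f\|_\BMO\le1$, and $b=\sup_{r\ge1}A_rf(0)$. By \eqref{c},
\[
b\le\M f(x')+C\sqrt d\,\log(3+R/\sqrt d),\qquad x'\in K .
\]
The same inequality \eqref{c} shows that $b<\infty$ if $\M f$ is finite at some point of $\R^d$. It also gives
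\[
|\M f(x)-b|\le Sf(x)+C\sqrt d\,\log(3+|x|/\sqrt d).
\]
Since $\E|Y|\le\sqrt d$, Lemma \ref{loc} yields $\langle\M f-b\rangle_K\lesssim\sqrt d$. Both bounds follow by translation and dilation.
\end{proof}

In the rest of this section $K$ is Euclidean. Theorem \ref{T3} does not depend on the normalization of $K$, so here we take $K=D$. Let $\|f\|_\BMO\le1$. The uniform measures on $x+rD$ and $y+rD$ are at total variation distance $O(\sqrt d\,|x-y|/r)$. Those on $x+rD$ and $x+sD$ are at distance at most $d|\log(r/s)|$. By Lemma \ref{path},
\begin{equation}\label{elem}
|A_rf(x)-A_sf(y)|\lesssim1+\frac{\sqrt d\,|x-y|}r+d\Big|\log\frac rs\Big| .
\end{equation}

We pass through the heat semigroup, following Slavin and Zatitskii \cite{SZ}. Their comparison of the norms loses a factor $\sqrt d$, which we have to avoid.

\begin{lemma}\label{heat}
We have $\E\exp(c|f(x+\delta G)-\Gamma_\delta f(x)|)\lesssim1$ for all $x$ and $\delta>0$.
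\end{lemma}
\begin{proof}
Let $a=\sup_{x,\delta}\osc(f,x+\delta G)$, which is finite by the classical theory. Let $\beta$ be a Brownian motion. Lemma \ref{mart}, applied to the continuous martingale $\Gamma_{\sqrt{\delta^2-s}}f(x+\beta_s)$, $0\le s\le\delta^2$, gives
\begin{equation}\label{tail}
\PP\{|f(x+\delta G)-\Gamma_\delta f(x)|>2ja\}\le2^{-j},\qquad j=1,2,\dots
\end{equation}
So it suffices to prove $a\lesssim1$.

Let $0<\varepsilon<1/2$, $\rho=\sqrt{\varepsilon d}$ and $\sigma=\sqrt{1-\varepsilon}$. Put $Z=U+\sigma G$, where $U$ is uniform on $\rho D$ and independent of $G$. By \eqref{elem}, $A_\rho f$ differs by $O(1)$ from a function with Lipschitz constant $O(\varepsilon^{-1/2})$. Conditioning on $G$ and using the Gaussian Poincar\'e inequality, we get $\osc(f,x+Z)\lesssim\varepsilon^{-1/2}$.

We claim that $\TV(Z,G)\lesssim\varepsilon$. The vector $G$ has the law of $\sqrt\varepsilon G'+\sigma G$. Both laws are rotation invariant, so it is enough to compare the squared lengths divided by $\sigma^2$. By the Poisson representation of the noncentral chi-square law, these are distributed as $\chi^2_{d+2N}$ and $\chi^2_{d+2N'}$. Here $N$ and $N'$ are conditionally Poisson, with means $|U|^2/(2\sigma^2)$ and $\varepsilon|G'|^2/(2\sigma^2)$. They can be coupled so that
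\[
\E|N-N'|=\frac{\E\big||U|^2-\varepsilon|G'|^2\big|}{2\sigma^2}\lesssim\varepsilon\sqrt d .
\]
For $m\ge d$ we have $\TV(\chi_m^2,\chi^2_{m+2})=\frac12\E|\chi_m^2/m-1|\le d^{-1/2}$. The claim follows.

Couple $Z$ with a standard Gaussian vector so that they differ with probability $O(\varepsilon)$, and take two independent copies of this pair. By \eqref{tail}, $\Var f(x+G)\lesssim a^2$. The Cauchy--Schwarz inequality therefore gives
\[
\osc(f,x+G)\le\osc(f,x+Z)+C\sqrt\varepsilon\,a .
\]
By dilation, $a\le C\varepsilon^{-1/2}+C\sqrt\varepsilon\,a$. A small absolute $\varepsilon$ gives $a\lesssim1$.
\end{proof}

\begin{proof}[Proof of \eqref{pyth} and of the upper bound in Theorem \ref{T3}]
By Stirling's formula, the uniform density on $rD$ is at most $C\sqrt d$ times the density of $rG/\sqrt d$, as observed in \cite{SZ}. Lemma \ref{heat} and Jensen's inequality give
\begin{equation}\label{exp}
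\big\langle\exp(c|f-\Gamma_{r/\sqrt d}f(x)|)\big\rangle_{x+rD}\lesssim\sqrt d,\qquad\|A_rf-\Gamma_{r/\sqrt d}f\|_\infty\lesssim\log d .
\end{equation}
In particular $\langle(f-f_B)^2\rangle_B\lesssim(\log d)^2$ for every ball $B$.

We may take $x_0=0$ and $\rho=1$. For $x\in D$ put $\Delta_r(x)=A_rf(x)-A_{\sqrt{1+r^2}}f(0)$. If $r\ge d$, then $|\Delta_r|\lesssim1$ by \eqref{elem}. If $r\le1/d$, then \eqref{elem} gives
\[
|\Delta_r|\le C+\M\big((f-f_{B'})\one_{B'}\big),\qquad B'=(1+1/d)D .
\]
By F5), the right side has mean $O(\log d)$ on $D$.

By \eqref{elem}, the radii $r\in[1/d,d]$ can be replaced, with error $O(1)$, by a geometric progression $\mathcal R$ of ratio $1+1/d$ with $O(d\log d)$ terms. The second bound in \eqref{exp} and the semigroup property give
\[
\Gamma_{1/\sqrt d}A_rf(0)=\Gamma_{\sqrt{(1+r^2)/d}}f(0)+O(\log d)=A_{\sqrt{1+r^2}}f(0)+O(\log d).
\]
Since $\|A_rf\|_\BMO\le1$, the first bound in \eqref{exp} applies to $A_rf$. It yields $\langle e^{c|\Delta_r|}\rangle_D\le d^C$. By Jensen's inequality,
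\[
\Big\langle\max_{r\in\mathcal R}|\Delta_r|\Big\rangle_D\le\frac1c\log\sum_{r\in\mathcal R}\langle e^{c|\Delta_r|}\rangle_D\lesssim\log d .
\]
This proves \eqref{pyth}. If $f\ge0$ and $\M f\not\equiv\infty$, then $b=\sup_{r>0}A_{\sqrt{1+r^2}}f(0)$ is finite, and $|\M f-b|\le\sup_r|\Delta_r|$ on $D$. Hence $\|\M f\|_\BMO\lesssim\log d$.
\end{proof}

\section{Proofs of the lower bounds}
We return to a general isotropic $K$. Both maximal functions of $\one_K$ equal $1$ in the interior of $K$ and are at most $1/4$ outside $5K$. Testing on $6K$ bounds all four operator norms below by a positive number depending only on $d$. We may therefore assume that $d$ exceeds any given absolute constant.

The first assertion of the next lemma is due to Nazarov, Sodin and Volberg \cite{NSV}.

\begin{lemma}\label{logs}
If $P\ne0$ is a polynomial of degree at most $2$, then $\|\log|P|\|_\BMO\lesssim1$. If $\psi$ is $1$-Lipschitz and $f(x)=\sqrt d\,\psi(\log|x|)$, then $\|f\|_\BMO\lesssim1$ and
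\begin{equation}\label{radial}
A_rf(x)=\sqrt d\,\psi\Big(\log\sqrt{|x|^2+r^2d}\Big)+O(1).
\end{equation}
\end{lemma}
\begin{proof}
Put $\eta=|P(x+rY)|/\E|P(x+rY)|$. By F6) and Markov's inequality, $\E\log^2\eta\lesssim1$. This proves the first assertion. For $P(z)=|z|^2$ we have $\Var\eta\lesssim1/d$ by \eqref{shell}. Hence
\[
\E|\log\eta|\le2\E|\eta-1|+(\E\log^2\eta)^{1/2}\,\PP\{\eta<1/2\}^{1/2}\lesssim d^{-1/2}.
\]
So the mean deviation of $f$ on $x+rK$ from the main term of \eqref{radial} is $O(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
We construct one bump with a large maximal function, and then place sparse copies of it in a half-space at many scales. Let
\[
B_0=\sqrt dD,\qquad f_0(x)=\sqrt d\,\min\big(1,\log^+(\sqrt d/|x|)\big).
\]
The function $f_0$ is Lipschitz and supported in $B_0$. It satisfies $\int f_0\le|B_0|$, and $\|f_0\|_\BMO\lesssim1$ by Lemma \ref{logs}.

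By F2), $|K|^{1/d}\ge c_0|B_0|^{1/d}$ with an absolute $c_0\in(0,1]$. Put $a=1-c_0^2/2$, $b=c_0/2$ and $\Omega=aB_0+bK$. Since $a+c_0b=1$, the Brunn--Minkowski inequality gives $|\Omega|\ge|B_0|$. Every point of $\Omega$ lies in a ball $y+bK$ with $y\in aB_0$, and $a^2+b^2\le1-c_0^2/2$. By \eqref{radial}, for large $d$ we thus have
\begin{equation}\label{bump}
\UM f_0\ge c\sqrt d\ \text{ on }\Omega,\qquad\int f_0\le|\Omega| .
\end{equation}

Let $T\ge4\sqrt d$ be large, depending on $K$, and put $\delta=|\Omega|T^{-d}$. For a subset $\Lambda$ of a translate of $T\mathbb Z^d$ define $F_\Lambda=\sum_{z\in\Lambda}f_0(\cdot-z)$. Let $B$ be a ball of radius $r$. The cubes $z+[0,T)^d$ for which $z+B_0$ meets $B$ are disjoint and lie in $B+2T\sqrt dK$. Hence
\begin{equation}\label{count}
(F_\Lambda)_B\le\delta\big(1+2T\sqrt d/r\big)^d .
\end{equation}
If $B$ meets two of the sets $z+B_0$, then $r\ge T/(4R)$. The right side of \eqref{count} is then at most $\delta(1+8R\sqrt d)^d$. Fix $T>\operatorname{diam}\Omega$ so large that this is at most $1$. On any other ball $F_\Lambda$ coincides with zero or with a translate of $f_0$. Thus $\|F_\Lambda\|_\BMO\lesssim1$. Moreover $\Lip(F_\Lambda)\le\Lip(f_0)$, and by \eqref{count} there is an $r_0$, independent of $\Lambda$, such that $(F_\Lambda)_B\le2\delta$ for $r\ge r_0$.

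Let $N=\lceil1/\delta\rceil$, $r_*=(2RN\Lip(f_0))^{-1}$ and $q>\max(1,r_0/r_*)$. For $z_1,\dots,z_N\in[0,T)^d$ put
\[
\Lambda_k=(z_k+T\mathbb Z^d)\cap\{x\cdot e_1\le0\},\qquad f(x)=\sum_{k=1}^NF_{\Lambda_k}(q^kx).
\]
Consider a ball of radius $r$. The terms with $q^kr\ge r_0$ are non-negative and have total mean at most $2N\delta\le4$. The sum of the terms with $q^kr\le r_*$ varies by at most $1$ on the ball. At most one term remains. Hence $\|f\|_\BMO\lesssim1$ for every choice of the $z_k$.

Take $H\ge\sqrt d+2Rr_0$ with $\Omega\subset HD$. If $x\cdot e_1\ge H$, every ball which contains $x$ and meets the support of $f$ has radius at least $r_0$. So $\UM f(x)\le4$.

If $x\cdot e_1\le-H$ and $q^kx\in z_k+T\mathbb Z^d+\Omega$ for some $k$, then $q^kx\in\Lambda_k+\Omega$. So $\UM f(x)\ge c\sqrt d$ by \eqref{bump}. For fixed $x$ and independent uniform $z_k$, such a $k$ exists with probability $1-(1-\delta)^N\ge1-1/e$.

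Finally, take a ball $B$ centered at the origin and so large that each half-space $\{\pm x\cdot e_1\ge H\}$ contains a third of its measure. By Fubini's theorem we can choose the $z_k$ so that $\UM f\ge c\sqrt d$ on at least a fifth of $B$. Since $\UM f\le4$ on a third of $B$, we get $\|\UM f\|_\BMO\gtrsim\sqrt d$. This also gives the lower bound for the $\BLO$ norm.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{T2} and \ref{T3}]
First let $f(x)=\sqrt d\log^+(4R/|x|)$. By Lemma \ref{logs}, $\|f\|_\BMO\lesssim1$ and $\M f=f+O(1)$ off the origin. Choose $v\in K$ with $|v|=R$. Testing on $K$ and on $v+K$, and using \eqref{radial}, we get
\[
\|\M f\|_\BLO+C\ge\sqrt d\,\max\Big(\log\frac R{\sqrt d},\ \log\frac{2R}{\sqrt{R^2+d}}\Big)\gtrsim\sqrt d\,\log\frac{2R}{\sqrt d}.
\]
This proves the $\BLO$ bound.

For the $\BMO$ bound we use a logarithmic singularity along a sphere. A ball centered inside the sphere can concentrate near it, while a ball centered outside cannot. Let $w=C_0\sqrt d$ with a large absolute constant $C_0$, and put
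\[
B=we_1+K,\qquad P(x)=\frac{|x|^2-w^2-d}w,\qquad f=\min\Big(\log d,\ \log^+\frac1{8|P|}\Big).
\]
By Lemma \ref{logs}, $\|f\|_\BMO\lesssim1$. We have $P(we_1+Y)=2Y\cdot e_1+(|Y|^2-d)/w$. By F3) and Chebyshev's inequality,
\[
\PP\{1/4\le\pm Y\cdot e_1\le3\}\ge\frac12-\frac14-\frac1{18}=\frac7{36}.
\]
By \eqref{shell} we can fix $C_0$ so that $\PP\{||Y|^2-d|>w/4\}\le1/36$. Then each of the sets
\[
E_\pm=\{x\in B:\ 1/4\le\pm P(x)\le7\}
\]
has measure at least $|B|/6$. For $x\in E_\pm$ we have $|x|^2\lesssim d$, and \eqref{shell} gives
\[
\E P(x+rY)=P(x)+r^2d/w,\qquad\Var P(x+rY)\lesssim r^2+r^4 .
\]

If $x\in E_-$, choose $r$ so that this expectation vanishes. Then $r^2\lesssim d^{-1/2}$, so $|P(x+rY)|\lesssim d^{-1/4}$ with probability at least $1/2$. Hence $\M f(x)\ge\frac18\log d-C$.

If $x\in E_+$, then for every $r>0$ Chebyshev's inequality gives
\[
A_rf(x)\le\log d\cdot\PP\{P(x+rY)\le1/8\}\lesssim\frac{(r^2+r^4)\log d}{(1+r^2\sqrt d)^2}\lesssim\frac{\log d}{\sqrt d}.
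\]
So $\M f\lesssim1$ on $E_+$, and therefore $\|\M f\|_\BMO\gtrsim\log d$.
\end{proof}

\section{Examples}

\subsection{Cubes and $\ell^p$-balls}
The isotropic position of the unit ball of $\ell^p_d$ is its dilate by a factor of order $d^{1/p}$ (see \cite{BGVV}). So $R\sim d^{\max(1/p,1/2)}$, and Theorems \ref{T1} and \ref{T2} give the following.

\begin{corollary}
For $\ell^p$-balls, uniformly in $1\le p\le\infty$, both norms of $\UM$ are of order $\sqrt d$, and
\[
\|\M\|_{\BMO\to\BLO}\sim\sqrt d\,\Big(1+\Big(\frac1p-\frac12\Big)_+\log d\Big).
\]
\end{corollary}

The case $p=\infty$ is that of cubes. For fixed $p<2$ the centered operator has a larger order of growth from $\BMO$ to $\BLO$ than the uncentered one, although it is pointwise smaller.

\subsection{Convolution type maximal operators}
Let $K=D$. Inequality \eqref{pyth} controls all the operators \eqref{Mphi} with radial decreasing kernels, including the heat and Poisson maximal functions.

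\begin{corollary}
Let $\phi\ge0$ be integrable, radial and non-increasing in $|x|$. If $f\in\BMO$ and $\M_\phi f\not\equiv\infty$, then
\[
\|\M_\phi f\|_\BMO\lesssim\log d\cdot\|\phi\|_{L^1}\|f\|_\BMO .
\]
The factor $\log d$ is optimal in this class of kernels.
\end{corollary}
\begin{proof}
Assume $f\ge0$ and $\int\phi=1$. There is a probability measure $\nu$ on $(0,\infty)$ such that $\M_\phi f=\sup_t\int A_{ts}f\,d\nu(s)$. For a ball $B=x_0+\rho D$ put
\[
m(r)=A_{\sqrt{\rho^2+r^2}}f(x_0),\qquad b=\sup_{t>0}\int m(ts)\,d\nu(s).
\]
Choose $z$ with $\M_\phi f(z)<\infty$. The difference $m(r)-A_rf(z)$ is bounded above: for large $r$ by \eqref{elem}, and for bounded $r$ because $f\ge0$. Hence $b<\infty$. Now $|\M_\phi f(x)-b|\le\sup_r|A_rf(x)-m(r)|$, and \eqref{pyth} applies. The kernel $\phi=\one_D$ shows the optimality, by Theorem \ref{T3}.
\end{proof}

\end{document}
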